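# Star-Simple Drawings of Complete Graphs and Their Rotation Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A drawing of a graph is *star-simple* if adjacent edges do not cross. Independent edges may cross many times, and in a drawing of $K_n$ they can cross exponentially often even if no lens between them is empty. For simple drawings of $K_n$, the rotation system determines the drawing up to triangle flips (Gioan), and its realizability can be tested in polynomial time (Kynčl).

We extend Gioan's Theorem to star-simple drawings of $K_n$ without empty lenses: up to triangle flips, such a drawing is determined by its five-vertex subdrawings. The rotation system alone suffices unless it contains an explicit obstruction, which we call a closed family. With $c$ closed families there are at most $2^c$ drawings. The obstruction does occur, and one rotation system can have $2^{\lfloor (n-2)/3\rfloor}$ drawings.

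We also reconstruct a drawing from its five-vertex subdrawings in polynomial time, in compressed form. Hence star-simple realizability of rotation systems is in NP and can be decided in time $2^c n^{O(1)}$.

## 1 Introduction

Two theorems justify representing simple drawings of $K_n$ by *rotation systems*, that is, by the cyclic orders of the edges at all vertices. By Gioan's Theorem [3, 10, 15], two simple drawings with the same rotation system differ only by *triangle flips*, which slide an edge over the crossing of two other edges. By a theorem of Kynčl [13, 14], one can decide in polynomial time whether a rotation system belongs to a simple drawing.

We study both questions for *star-simple* drawings, also called *semi-simple*, in which only crossings of adjacent edges are forbidden. Such a drawing is *reduced* if no two edges form a lens without a vertex inside. The algorithm for simple drawings lists the crossings of each edge with a fixed spanning star. This is no longer feasible, since two edges of a reduced drawing can cross $2^{n-4}$ times [9].

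Call two star-simple drawings with the same rotation system *equivalent* if their edges become homotopic after a homeomorphism. Our main result is that five vertices suffice to tell drawings apart.

**Theorem 1.** *Let $D$ and $D'$ be star-simple drawings of $K_n$ with the same rotation system, and let $v$ be a vertex. Suppose that their subdrawings on every five-element set containing $v$ are equivalent. Then $D$ and $D'$ are equivalent. If both are reduced, then they differ by triangle flips and a homeomorphism.*

Next we describe what the rotation system $\Pi$ alone determines. A set of five vertices is *exceptional* if the restriction of $\Pi$ to it has a star-simple drawing in which every triangle separates the two remaining vertices. Join two exceptional sets if they share four vertices, and call the connected components *families*. A family is *closed* if, for each member $T$ and each vertex $w\notin T$, the set $T\cup\{w\}$ contains a second exceptional set. Let $c(\Pi)$ be the number of closed families.

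**Theorem 2.** *Up to equivalence, a rotation system $\Pi$ of $K_n$ has at most $2^{c(\Pi)}$ star-simple drawings.*

A closed family covers all vertices. So the drawing is unique as soon as one vertex lies in no exceptional set. Simple drawings have no exceptional sets, because every simple drawing of $K_5$ has an empty triangle [11]. Thus Theorems 1 and 2 contain Gioan's Theorem. They also show that a reduced drawing with the rotation system of a simple drawing is itself simple.

In general, uniqueness fails, and "five" in Theorem 1 cannot be replaced by "four".

**Theorem 3.** *For every $n\ge 5$, some rotation system of $K_n$ has at least $2^{\lfloor (n-2)/3\rfloor}$ pairwise inequivalent star-simple drawings.*

We prove Theorem 1 by encoding each edge as a word in a free group and recovering the words one generator at a time. The key fact is that a triangle is a simple closed curve. Its homotopy class therefore also determines how it passes its own vertices.

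**Deciding realizability.** The words can be exponentially long, but the recovery can be carried out on compressed words.

**Theorem 4.** *Given a rotation system $\Pi$ of $K_n$, a vertex $v$, and an equivalence class of drawings for each five-element set containing $v$, one can decide in polynomial time whether a star-simple drawing with these data exists. Consequently, deciding whether $\Pi$ has a star-simple drawing is in NP, and it can be done in time $2^{c(\Pi)}n^{O(1)}$.*

The running time is polynomial whenever $c(\Pi)=O(\log n)$. We do not obtain a polynomial bound for all rotation systems.

**Motivation and related work.** Star-simple drawings arise in work on crossing numbers, where Balko, Fulek, and Kynčl [4] characterized the monotone ones. Aichholzer, Ebenführer, Parada, Pilz, and Vogtenhuber [2] studied the realizability problem for small $n$. They found that, unlike for simple drawings, it is not enough for all five-vertex subsystems to be realizable. Felsner, Hoffmann, Knorr, and Parada [9] proved that two edges of a reduced drawing cross at most $3(n-4)!$ times. This makes realizability decidable by exhaustive search. We are not aware of a better earlier algorithm, or of a uniqueness theorem. In another direction, Aichholzer et al. [1] extended Gioan's Theorem to simple drawings of complete multipartite graphs.

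Describing edges by homotopy classes relative to a star is due to Kynčl [13]. Our passage from homotopy to triangle flips follows [1, 15]. Compressed words for curves and free groups come from [7, 16, 17].

**Outline.** Section 2 sets up the words, and Section 3 contains the recovery step. We prove Theorem 3 in Section 4, Theorems 1 and 2 in Section 5, and Theorem 4 in Section 6. Section 7 lists open questions.

## 2 Definitions and preliminaries

**Drawings.** Drawings are labeled and lie on the oriented sphere. Edges are simple arcs with finitely many crossings, all of them proper, and no three edges cross at one point. A *lens* is a face of the union of two edges that is bounded by one subarc of each. It is *empty* if it contains no vertex. A *triangle flip* applies to a cell bounded by three pairwise crossing edges and moves one of them across that cell.

Homeomorphisms preserve orientation and labels. A homotopy of an arc fixes its ends and keeps its interior off the vertices.

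We use standard facts about arcs [8, Chapter 1]. Give the sphere minus the vertices a complete hyperbolic metric of finite area, and replace every edge by the geodesic homotopic to it. Then every crossing-free star stays crossing-free and keeps its rotation. Every two edges cross as few times as their homotopy classes allow, which is equivalent to forming no empty lens. After a small perturbation we have a drawing again. In particular, every star-simple drawing is equivalent to a reduced one.

**Words.** Call any one vertex $0$, and number the others $1,\dots,m$ in clockwise order around it, where $m=n-1$. Removing a small open disk around $0$ leaves a disk $S$. The part of the edge $0x$ in $S$ is the *spike* $s_x$. The spikes divide $\partial S$ into *gaps*, and cutting along them turns $S$ into a polygon.

For $Z\subseteq\{1,\dots,m\}$, let $F_Z$ be the free group on $\{g_x : x\in Z\}$. The *word* of a path records $g_x$ for each left-to-right crossing of $s_x$, directed towards $x$, and $g_x^{-1}$ for each opposite crossing. Words identify the fundamental group of $S\setminus Z$ with $F_Z$. For a word $w$, we obtain $w^Z$ by deleting all generators with index outside $Z$.

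Let $W_{ab}$ be the word of the edge from $a$ to $b$, for $a,b\neq0$. In a star-simple drawing,

$$W_{ba}=W_{ab}^{-1},\quad\text{and } W_{ab} \text{ involves neither } g_a \text{ nor } g_b. \tag{1}$$

A homotopy can change the word of an arc from $a$ to $b$ only by a power of $g_a$ on the left and a power of $g_b$ on the right. Hence two star-simple drawings with the same rotation system are equivalent if and only if they have the same words. The subdrawing on $\{0,a,b\}\cup Z$ assigns the word $W_{ab}^Z$ to $ab$.

**Lemma 5.** *Words satisfying (1) come from a star-simple drawing with rotation system $\Pi$ if and only if, for every $a\ne 0$,*

$$\prod_{i=1}^{m-1} W_{ax_i}\,g_{x_i}\,W_{ax_i}^{-1}=g_{a+1}\cdots g_m\,g_1\cdots g_{a-1}, \tag{2}$$

*where $0,x_1,\dots,x_{m-1}$ is the counterclockwise order at $a$ in $\Pi$.*

*Proof.* Cut $S$ along $s_a$, so that $a$ lies on the boundary of a disk. In a drawing, the $i$-th factor is the loop that follows $ax_i$, circles $x_i$, and returns. The edges at $a$ do not cross, so these loops multiply to the boundary loop. Its word is the right-hand side.

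For the converse we use Artin's theorem [5, Theorem 1.9]. It says that an endomorphism of the fundamental group of a punctured disk is induced by a homeomorphism fixing the boundary, provided it permutes the standard generators up to conjugation and fixes their product. By (2), the star of each $a$ can therefore be drawn without crossings, with the prescribed words and rotation. By (1), the stars of $a$ and $b$ agree on the homotopy class of $ab$. Geodesic representatives give the drawing. ∎

**Lemma 6.** *The rotation system determines the exponent sum of each generator in each word $W_{ab}$.*

*Proof.* It suffices to consider four vertices $0,a,b,x$. Write $W_{ab}=g_x^e$ and $W_{ax}=g_b^f$. Pass to the quotient of $F_{\{b,x\}}$ in which the commutator $[g_x,g_b]$ is central. It has infinite order there, so (2) determines $e-f$.

Now take two drawings, and let $d_{ab}$ be the difference of their exponents in $W_{ab}$. We have shown $d_{ab}=d_{ax}$, and likewise at $b$ and $x$. Hence

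$$d_{ab}=d_{ax}=-d_{xa}=-d_{xb}=d_{bx}=d_{ba}=-d_{ab},$$

so $d_{ab}=0$. ∎

Thus the rotation system determines all four-vertex subdrawings. A triangle separates $x$ from $0$ exactly if $g_x$ has nonzero exponent sum in its word. So whether a set is exceptional can be read from any drawing of it.

## 3 Recovering one generator

Fix $Z\subseteq\{1,\dots,m\}$ and a vertex $y\notin Z\cup\{0\}$. An element $\omega\in F_Z$ is *simple* if it is represented by a simple loop in $S\setminus Z$ based at $y$. The word in $F_{Z\cup\{y\}}$ of any such loop is a *lift* of $\omega$. Both notions depend only on $\omega$ and the order of the spikes.

**Lemma 7.** *Every lift of $1$ is a power of $g_y$. If $\Lambda$ and $\Lambda'$ are lifts of $\omega\neq1$, then $\Lambda'=g_y^k\Lambda g_y^l$ for some integers $k,l$.*

*Proof.* A contractible simple loop bounds a disk containing no vertex of $Z$, so it can be shrunk into $y$. For $\omega\ne1$ we apply a theorem of Epstein [6, Theorem 4.1]: on an orientable surface, two noncontractible simple loops that are homotopic with fixed base point are ambient isotopic with fixed base point. Such an isotopy is a homotopy of arcs from $y$ to $y$ whose interiors avoid $Z\cup\{y\}$. ∎

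**Lemma 8.** *In a star-simple drawing, let $a,b,y$ be distinct vertices outside $Z\cup\{0\}$, and put*

$$A=W^Z_{ya},\qquad C=W^Z_{ab},\qquad B=W^Z_{by}.$$

*Then $\omega=ACB$ is simple. Moreover, $W_{ab}^{Z\cup\{y\}}$ is determined by the rotation system, by $A,B,C$, and by the words $W_{ab}^{\{x,y\}}$ for $x\in Z$.*

*Proof.* The triangle $yab$ is a simple loop at $y$. The edges $ya$ and $by$ do not cross $s_y$, so

$$\Omega=A\,W_{ab}^{Z\cup\{y\}}\,B$$

is a lift of $\omega$. It suffices to determine $\Omega$. If $\omega=1$, then $\Omega$ is a power of $g_y$, and Lemma 6 gives the exponent.

Otherwise the triangle encloses some $x\in Z$, and $g_x$ has exponent sum $\pm1$ in $\omega$. Choose any lift $\Lambda$. By Lemma 7, $\Omega=g_y^k\Lambda g_y^l$. Deleting all generators except $g_x$ and $g_y$ gives

$$A^{\{x\}}\,W_{ab}^{\{x,y\}}\,B^{\{x\}}=g_y^k\,\Lambda^{\{x,y\}}\,g_y^l .$$

The left-hand side is known, and $\Lambda^{\{x,y\}}$ is not a power of $g_y$. So we can read off $k$ and $l$ from the initial and final powers of $g_y$ in the freely reduced words. ∎

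## 4 The rotation system is not always enough

*Proof of Theorem 3.* We begin with $K_5$. Identify the equator with $\mathbb R/5\mathbb Z$ and place the vertices at the integers. Draw each *side* $\{i,i+1\}$ along the equator. Draw each *diagonal* $\{i,i+2\}$ as a chord of the northern hemisphere from $i$ to $i+3.5$, followed by a chord of the southern hemisphere to $i+2$. Call this drawing $E$.

Each diagonal crosses the side opposite to it once and each of the two diagonals independent of it twice. There are no other crossings, so $E$ is star-simple. Every edge crosses the triangle on the other three vertices an odd number of times. Hence every triangle separates the remaining two vertices.

The cyclic order at $i$ is $(i+1,i+2,i+4,i+3)$. The relabeling $i\mapsto2i$ preserves this rotation system. It yields a drawing $E'$ in which the edges $\{i,i+2\}$ do not cross one another.

If $E$ and $E'$ were equivalent, no two edges would cross more than once in their common geodesic drawing. That would be a simple drawing of $K_5$ without an empty triangle, which does not exist [11].

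For larger $n$, start from $K_2$, $K_3$ or $K_4$ and apply the following substitution $\lfloor(n-2)/3\rfloor$ times.

1. Choose a vertex $v$, and let all its edges approach it side by side.
2. Replace $v$ by a small copy of the disk $S$ of $E$ or of $E'$, with its four vertices and their six edges.
3. Replace each edge $xv$ by four parallel edges, and each spike by one parallel copy for every old neighbor $x$.
4. Connect the two bundles by straight segments, preserving the order of the four edges of each $x$ and of the copies of each spike.

No adjacent edges cross. The new rotation system depends on the old one, but neither on the old drawing nor on the choice between $E$ and $E'$. Both the old drawing and that choice can be recovered from subdrawings. So each substitution adds three vertices and doubles the number of inequivalent drawings. ∎

## 5 A Gioan-type theorem for star-simple drawings

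### 5.1 Five-vertex subdrawings determine the drawing

The following lemma uses a known lens-removal argument, which we give in Appendix A.

**Lemma 9.** *Equivalent reduced star-simple drawings differ by triangle flips and a homeomorphism.*

*Proof of Theorem 1.* For $n\le4$, equivalence follows from Lemma 6. Otherwise let $v=0$. By assumption, $D$ and $D'$ agree on all words $W_{ab}^{\{x,y\}}$.

We show by induction on $y$ that they agree on all words $W_{ab}^{\{1,\dots,y\}}$. This is trivial for $y=0$. If $y\in\{a,b\}$, the word is the same as for $y-1$, by (1). Otherwise apply Lemma 8 with $Z=\{1,\dots,y-1\}\setminus\{a,b\}$.

For $y=m$ we obtain that $D$ and $D'$ are equivalent. Lemma 9 gives the last statement. ∎

### 5.2 From rotation systems to five-vertex subdrawings

**Lemma 10.** *A rotation system of $K_5$ has at most two inequivalent star-simple drawings. It has at most one if its vertex set is not exceptional.*

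*Proof.* Name the vertices $0,a,b,x,y$, and use the notation of Lemma 8 with $Z=\{x\}$. By Lemma 6, the words $A,B,C$ are determined.

**Case 1: The set is not exceptional.** Choose the names so that the triangle $yab$ does not separate $x$ from $0$. Then $\omega=1$, and the first case in the proof of Lemma 8 determines $W_{ab}$. By symmetry, $W_{ay}$ and $W_{by}$ are determined.

Now (2) determines $W_{ax}g_xW_{ax}^{-1}$. Since $W_{ax}$ does not involve $g_x$, it is determined as well. The same holds for $W_{bx}$ and $W_{yx}$.

**Case 2: The set is exceptional.** Now $\omega=g_x^{\pm1}$, and this word is a lift of itself. So $AW_{ab}B=g_y^k\,\omega\,g_y^l$, where $k+l$ is known by Lemma 6. We claim that there are at most two possible values of $k$.

Let $P$ be the edge $ya$ followed by $s_a$. This arc runs from $y$ to $\partial S$ and crosses neither $s_y$ nor $ab$. In the universal cover of $S\setminus\{x,y\}$, fix an end $\tilde y$ above $y$. The copies of $P$ and of $s_y$ that start at $\tilde y$ are pairwise disjoint, they alternate, and each separates the cover.

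Trace the triangle from $\tilde y$. Then $k$ is its signed number of crossings with these copies of $s_y$, and only the edge $ab$ contributes. This edge leaves $P$ on the side prescribed by the rotation at $a$. It stays between two consecutive copies of $P$, where exactly one of these copies of $s_y$ lies. So $k\in\{0,1\}$ or $k\in\{0,-1\}$, according to that side. This proves the claim.

It remains to see that $W_{ab}$ determines the drawing. Cut $S$ along $s_a$ and $ab$. We obtain a disk with two punctures, in which $ax$ and $ay$ are disjoint arcs starting at prescribed boundary points. The pure braid group on two strands is generated by the full twist, so any two such pairs of arcs differ by a power of this twist. A full twist changes the exponent sum of $g_y$ in $W_{ax}$ by one. By Lemma 6, the power is zero.

Hence $W_{ax}$ and $W_{ay}$ are determined. Repeating the argument at $b$ and at $x$, with the edges $ba$ and $xa$, determines the remaining words. ∎

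**Lemma 11.** *A star-simple drawing of $K_6$ has at most two exceptional sets. If it has exactly one, the rotation system determines the subdrawing on it. If it has two, the rotation system and the subdrawing on either one determine the subdrawing on the other.*

*Proof.* Suppose that deleting any one of three vertices $u,v,w$ leaves an exceptional set. Then the triangle on the other three vertices separates each two of $u,v,w$. This is impossible.

Let $T$ be exceptional and let $w$ be the sixth vertex. By Theorem 1 with $v=w$, the drawing is determined by its subdrawings on the five-element sets other than $T$. By Lemma 10, the rotation system determines those that are not exceptional. ∎

*Proof of Theorem 2.* By Theorem 1 and Lemma 10, a drawing is determined by $\Pi$ and its subdrawings on the exceptional sets. By Lemma 11, the subdrawing on one member of a family determines those on all members.

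A family that is not closed has a member which is the only exceptional subset of some six-element set. Lemma 11 leaves no choice for that member. For a closed family, Lemma 10 leaves at most two choices. ∎

## 6 On the complexity of realizability

**Compressed words.** A *straight-line program* (SLP) is a sequence of rules, each defining a word as a single letter or as the concatenation of two earlier words. We use two known tools.

- **(T1)** For words given by SLPs, the following take polynomial time: computing lengths, inverses, subwords, free reductions and cyclic reductions; testing equality; and finding an occurrence of one word in another. These results are due to Plandowski, Hagenah, Lohrey and others; see [17, Sections 2 and 3].
- **(T2)** Consider disjoint simple curves in normal position on a triangulated surface, given by their normal coordinates in binary. An SLP for the sequence of edges crossed by a given component can be computed in time polynomial in the size of the triangulation and of the coordinates [7, 16].

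Occurrences of subwords of length one or two can be counted directly along the rules.

Put $L=n!$. By the bound of [9], all freely reduced words $W^Z_{ab}$ of a star-simple drawing have length at most $(n-3)\cdot3(n-4)!\le L$. In particular, there are finitely many equivalence classes of drawings with at most six vertices. We keep them in a fixed table.

Repeated use of (T1) could make the SLPs too large. The next lemma prevents this.

**Lemma 12.** *Suppose we are given an SLP for the word $w$ of a simple arc in $S$ with ends in two given gaps, and that $w$ has reduced length $\ell$. In polynomial time we can compute an SLP for $w$ whose size is polynomial in $n$ and $\log(\ell+2)$.*

*Proof.* After removing empty lenses with the spikes, the arc is still simple and its word is freely reduced. The spikes cut it into noncrossing chords of the polygon. For each pair of sides, the number of chords joining them can be read from the two-letter subwords of $w$, its first and last letter, and the two gaps.

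These numbers are at most $\ell+1$ and determine the arc. Triangulating the polygon turns them into normal coordinates. Apply (T2), and choose the direction of the arc by an equality test. ∎

The lemma applies to every $W^Z_{ab}$, since $s_a$, $ab$ and $s_b$ together form a simple arc in $S\setminus Z$.

**Lemma 13.** *In the setting of Lemma 8, a lift of $\omega\ne1$ can be computed in polynomial time from SLPs for $A,B,C$.*

*Proof.* We first lift a conjugate of $\omega$ and then move the base point. Throughout, we cut $S$ only along the spikes of $Z$.

*Step 1: A conjugate that is its own lift.* Write the reduced word of $\omega$ as $t\gamma t^{-1}$, where $\gamma$ is cyclically reduced. Since $\omega$ is simple, $\gamma$ is the cyclic word of a simple closed curve.

Some chord of this curve borders the region of the polygon that contains the gap of $y$. Replace it by two chords ending in that gap. We get a simple arc whose word $\gamma_0$ is a cyclic shift of $\gamma$. We may take $s_y$ to be short and attach both ends of the arc to $y$. This gives a simple loop $\Gamma_0$ that does not cross $s_y$.

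To find such a $\gamma_0$, try all $O(n^2)$ pairs of sides for the replaced chord. If the resulting chord numbers admit noncrossing chords, apply (T2) to the arc, in both directions. Test with (T1) whether its word is a cyclic shift of $\gamma$.

We obtain $\gamma=qq'$ and $\gamma_0=q'q$. Thus $\omega=u\gamma_0u^{-1}$, where $u=tq$ is a prefix of the reduced word of $\omega$.

*Step 2: Moving the base point.* Pushing $y$ along loops gives a homomorphism $v\mapsto h_v$ from $F_Z$ to the mapping class group of $S$ with marked points $Z\cup\{y\}$ [8, Section 4.2]. We direct the pushes so that $h_v$ acts on $\pi_1(S\setminus Z,y)$ as conjugation by $v$. Then $h_u(\Gamma_0)$ is a simple loop representing $\omega$.

Let $\varphi_v$ be the automorphism of $F_{Z\cup\{y\}}$ induced by $h_v$, with a base point on $\partial S$. Write $\varphi_u(g_y)=p\,g_y\,p^{-1}$. Up to a power of $g_y$, the word $p$ belongs to the image under $h_u$ of a path that leads from the base point to $y$ and crosses no spike. Hence

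$$p^{-1}\varphi_u(\gamma_0)\,p$$

is the word of $h_u(\Gamma_0)$, up to powers of $g_y$ at both ends. Such powers do not affect its use in Lemma 8. It remains to compute $\varphi_u$.

*Step 3: A length bound.* We claim that $\varphi_v(g)$ has reduced length $L^{O(1)}$ for every subword $v$ of $u$ and every generator $g$.

The reduced word of $ACB$ is a concatenation of at most three subwords of $A$, $C$ and $B$, and therefore so is $v$. Draw the polygon convex, with straight chords. Each of these subwords is the word of a simple path with at most $L+1$ segments. So $v$ is represented by three such paths and four connecting segments.

A curve with $\ell$ segments crosses a simple path with $M$ segments at most $\ell M$ times. Pushing $y$ along that path replaces each crossing by a detour with $O(M)$ segments. So the new curve has $O(\ell M^2)$ segments. Seven such pushes prove the claim.

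*Step 4: Computing $\varphi_u$.* Process the rules of an SLP for $u$ in order, ignoring unused ones. For each word $v$ they define, store SLPs for all $\varphi_v(g)$.

For a single letter, $\varphi_v$ is a standard pure braid generator or its inverse, with explicit images [5]. For a rule $v=v_1v_2$, we get $\varphi_v=\varphi_{v_1}\circ\varphi_{v_2}$ by substitution. Each $\varphi_v(g)$ is represented by a simple loop at the boundary. By Lemma 12 and Step 3, its SLP can be shrunk to a size bounded by a fixed polynomial in $n$. So every rule takes polynomial time. ∎

*Proof of Theorem 4.* Let $v=0$. The given classes provide the words $W_{ab}^{\{x,y\}}$. We follow the induction in the proof of Theorem 1, which applies Lemma 8 $O(n^3)$ times. Each time, we obtain the lift from Lemma 13 if one is needed, find the exponents by (T1), and shrink the new SLP by Lemma 12.

If the required drawing exists, this computes its words within a fixed polynomial time bound. We reject if a step fails or the bound is exceeded. Otherwise we check (1), (2) and the five-vertex data using (T1). By Lemma 5, the checks succeed only if the drawing exists.

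The five-vertex data have polynomial size, so realizability of $\Pi$ is in NP.

For the last statement, use the table to check that all six-vertex subsystems are realizable, and compute the families. In each closed family, choose one of the at most two drawings of one member. As in the proof of Theorem 2, the table then gives all five-vertex subdrawings, or shows that the choice is inconsistent. Run the algorithm above for each of the at most $2^{c(\Pi)}$ choices. ∎

## 7 Conclusion & open questions

Gioan's Theorem extends to reduced star-simple drawings once the five-vertex subdrawings are prescribed. The rotation system leaves at most one binary choice for each closed family. These choices are all that separates Theorem 4 from a polynomial algorithm for every rotation system.

**Question 1.** Is star-simple realizability of rotation systems of $K_n$ in P?

In the construction for Theorem 3, the choices are independent of each other.

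**Question 2.** Is the number of inequivalent star-simple drawings of a realizable rotation system always a power of two? Is it at most $2^{\lfloor(n-2)/3\rfloor}$?

## A Missing proof of Section 5: From homotopies to triangle flips

We use the edge-by-edge scheme of [15] and [1, Section 5.1], together with Schaefer's detour lemma.

**Detour lemma** [15, Lemma 2.1]. *Let $\alpha$ be a subarc of an edge $e$ in a simple drawing. Let $\beta$ be an arc with the same ends, such that $\alpha\cup\beta$ bounds a disk $R$ that contains no vertex and meets $e$ only in $\alpha$. Then triangle flips and homeomorphisms inside a small neighborhood of $R$ move $\alpha$ arbitrarily close to $\beta$. Apart from $\alpha$, only edges that cross $\beta$ at least twice are redrawn.*

*Proof of Lemma 9.* After a homeomorphism, the drawings $D$ and $D'$ have homotopic edges and coincide in small disks around the vertices. Outside these disks, the two versions of an edge are homotopic with fixed ends, up to a number of full turns at each end.

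This number is the same for all edges at one vertex. Indeed, their copies in the universal cover are disjoint, so in both drawings they leave the boundary in the order of their other ends. Twisting around each disk removes the turns.

We now make the edges coincide one after another. Let $e$ and $e'$ be the two versions of the next edge, in general position. By the bigon criterion [12], subarcs $\alpha\subseteq e$ and $\beta\subseteq e'$ bound a disk $R$ without vertices whose interior avoids $e\cup e'$.

The edges of $D$ meet a thin neighborhood of $R$ in a collection of arcs. Any two of these arcs cross at most once, since $D$ has no empty lens. So they form a simple drawing of a matching, and the detour lemma applies. An arc of an edge that already coincides with its version in $D'$ crosses $\beta$ at most once, since $D'$ has no empty lens. Such arcs are therefore not redrawn.

Moving $\alpha$ across $\beta$ reduces the number of crossings of $e$ with $e'$. When none are left, the same step makes the two edges coincide. Triangle flips preserve the homotopy classes of edges and the number of crossings of each pair, so $D$ stays reduced and star-simple. Treating all edges in this way turns $D$ into $D'$. ∎
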